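\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title[Farey fractions and extreme values of short Dirichlet polynomials]{Farey fractions and extreme values of short Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11J71, 11N25}

\begin{abstract}
We prove that a Dirichlet polynomial of length $N$, with coefficients of modulus at most $1$, comes within a factor $1-1/\log T$ of its trivial bound at only $T^{o(1)}$ well-spaced points of $[0,T]$, provided that $N/(\log T)^{3/2}\to\infty$. The known consequences of the Riemann hypothesis give this only when $N$ is at least about $(\log T)^2$. The proof combines Farey fractions with Markov's inequality. We apply the result to extreme values of $\zeta(\sigma+it)$ for $\sigma>1$ and to very friable integers in short intervals.
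\end{abstract}

\maketitle

\section{Introduction}

Our main theorem limits how often a very short Dirichlet polynomial can be nearly as large as the triangle inequality permits. We call a set of real numbers \emph{well-spaced} if any two of its elements differ by at least $1$.

\begin{theorem}\label{main}
For every $C\ge 1$ and $0<\eps<1$ there is a constant $A$ with the following property. Let $T$ be large, let $N\ge A(\log T)^{3/2}$ be an integer, and let $|a_n|\le 1$. Then a well-spaced set of points $t$ in $[0,T]$ at which
\begin{equation}\label{large}
\Big|\sum_{n\le N}a_n n^{-it}\Big|\ge N\Big(1-\frac{C}{\log T}\Big)
\end{equation}
has at most $T^{\eps}$ elements.
\end{theorem}

To compare this with earlier bounds, write $N=(\log T)^{\lambda}$. If $\lambda<1$ and $a_n=1$, then Dirichlet's box principle produces $T^{1-o(1)}$ such points. For $\lambda>1$ one expects only boundedly many. The mean value theorem, applied to a power of a sum over primes in the manner of Linnik \cite{Li}, bounds their number by $T^{1/\lambda+o(1)}$. Bounds of strength $T^{o(1)}$ for large values go back to Hal\'asz and Tur\'an \cite{HaT} and rest on pointwise estimates for zeta sums; see \cite{M}. The Vinogradov--Korobov method supplies such estimates for $N\ge\exp((\log T)^{2/3+\eps})$. The Riemann hypothesis, a proof of which has recently been announced (see \cite{RH}), settles the case $\lambda>2$ through the explicit formula. For $\lambda<2$ we know of no earlier improvement of $T^{1/\lambda+o(1)}$, with or without the Riemann hypothesis. Theorem~\ref{main} gives $T^{o(1)}$ for all $\lambda>3/2$, and it uses no information about zeros.

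The question comes from the study of extreme values of $\zeta(s)$. Bondarenko and Seip \cite{BS} proved that
\begin{equation}\label{bs}
\max_{T^{1/2}\le t\le T}|\zeta(1/2+it)|\ge\exp\left(c\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\right),
\end{equation}
and de la Bret\`eche and Tenenbaum \cite{BT} later improved the constant. The resonator in \cite{BS} is much longer than $T$, so it may contain many integers whose ratios are within $1/T$ of $1$. Positivity makes these near coincidences harmless. When positivity is unavailable, as on $[T,2T]$ or for a fixed Dirichlet $L$-function \cite{BDHHS}, one would like to count them. This amounts to asking how often $p^{it}$ is close to $1$ for all small primes $p$.

Theorem~\ref{main} answers one form of that question, but we do not reach the critical line with it. This paper neither extends \eqref{bs} to the cases just mentioned nor moves it towards the conjecture of Farmer, Gonek, and Hughes \cite{FGH}. What we obtain for $\zeta(s)$ concerns the half-plane of absolute convergence.

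\begin{corollary}\label{zeta}
For $\sigma>1$ and $0<\eps<1$ there is a $c>0$ such that, for large $T$, the set of $t$ in $[0,T]$ with
\[
|\zeta(\sigma+it)|\ge\zeta(\sigma)-c(\log T)^{(1-3\sigma)/2}
\]
has measure at most $T^{\eps}$.
\end{corollary}

The explicit formula and the Riemann hypothesis treat exponents below $2-2\sigma$, so Corollary~\ref{zeta} goes further when $\sigma>3$.

Both results follow from a theorem on simultaneous approximation of logarithms. We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{theorem}\label{dioph}
For every $C\ge1$ and $0<\eps<1$ there is a constant $A$ with the following property. Let $T$ be large, let $N\ge A(\log T)^{3/2}$ be an integer, and let $\mathcal T\subset[0,T]$ be well-spaced. Suppose that for each $t$ in $\mathcal T$ there is a real number $\theta_t$ with
\begin{equation}\label{hyp}
\sum_{n\le N}\|t\log n-\theta_t\|^2\le\frac{CN}{\log T}.
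\end{equation}
Then $|\mathcal T|\le T^{\eps}$.
\end{theorem}

Theorem~\ref{dioph} also bounds near coincidences directly. Let $\Psi(x,y)$ be the number of positive integers up to $x$ with no prime factor greater than $y$.

\begin{theorem}\label{friable}
For every $0<\eps<1$ there is a constant $A$ such that
\[
\Psi(x+x/T,y)-\Psi(x,y)\ll\sqrt{y}\,T^{\eps-1}\Psi(x,y)
\]
whenever $T$ is large and $A(\log T)^{3/2}\le y\le(\log x)^{1/4}$.
\end{theorem}

Up to a factor $T^{\eps}(\log x)^{O(1)}$, this is the expected number of friable integers in the interval. Hildebrand and Tenenbaum \cite{HT} have an asymptotic formula when $\log T\le(\log y)^{3/2-\eps}$. Theorem~\ref{friable} is only an upper bound, but it allows $\log T$ to be of order $y^{2/3}$.

The idea of the proof of Theorem~\ref{dioph} is to combine many elements of $\mathcal T$ into one analytic function that is nearly an integer at most Farey fractions. If $\mathcal T$ is large, there are many such functions, whereas Markov's inequality shows that there are few. Several ingredients are borrowed. Playing translates of one function against a count of polynomials is reminiscent of Vinogradov's method and of Schneider's method \cite{W}. Counting nearly integral sequences by encoding their exceptional terms is the Erd\H{o}s--Kahane argument; see \cite{PSS}. The role of the spacing $d^{-2}$ for polynomials of degree $d$ is familiar from work of Borwein, Erd\'elyi, and K\'os \cite{BEK} and of G\"unt\"urk \cite{G}. We gain by taking both the translations and the sampling points to be fractions rather than integers.

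Section~\ref{sec2} contains the proof of Theorem~\ref{dioph}. In Section~\ref{sec3} we deduce the other results and comment on the limits of the method.

\section{Proof of Theorem~\ref{dioph}}\label{sec2}

Put $L:=\log T$ and $\delta:=\eps/8$. We will choose a large integer $B$ depending on $\eps$, then a large integer $K$ depending on $B$, $C$, and $\eps$, and then $A$. Finally, $T$ is large in terms of all of these. Implied constants in this section are absolute. Set
\[
r:=\lfloor\delta L/K\rfloor,\qquad d:=\lceil 5L/K\rceil,\qquad Q:=\lceil3\sqrt r\,\rceil,\qquad Y:=\lfloor N/(3Q)\rfloor.
\]

Assume, for a contradiction, that $|\mathcal T|>T^{\eps}$. List $\mathcal T$ in increasing order and keep every $m$th element, where $m=\lfloor T^{2\delta}\rfloor+2$. Let $\mathcal S$ consist of the numbers kept and their negatives. Then $|\mathcal S|\ge T^{\eps/2}$, and distinct elements of $\mathcal S$ differ by more than $T^{2\delta}$.

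There are $(9/(4\pi^2)+o(1))Q^2$ reduced fractions in $[1,2]$ with denominator in $(Q/2,Q]$. We may therefore pick $r+1$ distinct ones, say $x_j=u_j/v_j$ for $0\le j\le r$. Any two of them differ by at least $Q^{-2}\ge1/(16r)$. For $\bt=(t_1,\dots,t_r)$ in $\mathbb R^r$ we define
\[
\phi_{\bt}(z):=\sum_{j=1}^r t_j\log\frac{v_jz+u_j}{v_0z+u_0},\qquad |z|<1.
\]
The first lemma implies that distinct elements of $\mathcal S^r$ give functions that are far apart.

\begin{lemma}\label{indep}
If $|\phi_{\bt}|\le1$ on $[0,2^{-K}]$, then $|t_j|\le T^{2\delta}$ for $1\le j\le r$.
\end{lemma}

For each $y=2^{-k}$ with $K<k\le BK$, divide $[y,2y]$ into $D:=8d^2$ intervals of equal length, which we call \emph{cells}. The cells cover $[2^{-BK},2^{-K}]$, and their number is
\begin{equation}\label{M}
M:=(B-1)KD\ll BL^2/K.
\end{equation}
Probabilities and expectations below refer to a uniformly random $\bt$ in $\mathcal S^r$.

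\begin{lemma}\label{nodes}
One can choose a point $z_I$ in each cell $I$, independently of $\bt$, so that
\[
\sum_I\Prob\big(\|\phi_{\bt}(z_I)\|>1/20\big)\ll CK^{-1/2}M.
\]
\end{lemma}

\begin{lemma}\label{markov}
Let $z_I$ be any point of the cell $I$. Let $R$ be a real polynomial of degree at most $d$ such that $|R|\le1/8$ on $[0,2^{-BK}]$ and $\|R(z_I)\|\le1/8$ for every $I$. Then $|R|<1/2$ on $[0,2^{-K}]$.
\end{lemma}

We first show how the three lemmas yield the theorem. Fix the points $z_I$ of Lemma~\ref{nodes}, and call $I$ \emph{exceptional} for $\bt$ if $\|\phi_{\bt}(z_I)\|>1/20$. By Lemma~\ref{nodes}, at least half of all $\bt$ in $\mathcal S^r$ have at most $\beta M$ exceptional cells, where $\beta:=c_1CK^{-1/2}$ and $c_1$ is absolute. We take $K$ so large that $\beta<1$, and we consider only these $\bt$.

Write $\phi_{\bt}(z)=\sum_{k\ge0}c_k(\bt)z^k$. Since $x_j\ge1$ and $1/4<u_j/u_0<4$, we have $|c_k(\bt)|\le2rT\le T^2$. Put $d_0:=\lceil5L/(BK)\rceil$. As $5\log2>3$, it follows that
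\begin{equation}\label{tails}
\sum_{k>d}|c_k(\bt)|2^{-Kk}\le\frac2T\qquad\text{and}\qquad\sum_{k>d_0}|c_k(\bt)|2^{-BKk}\le\frac2T.
\end{equation}
We record the following data about $\bt$:
\begin{itemize}
\item[(i)] the integers $\lfloor Tc_k(\bt)\rfloor$ for $0\le k\le d_0$;
\item[(ii)] the set of exceptional cells and, for each such cell $I$, the first decimal digit of the fractional part of $\phi_{\bt}(z_I)$.
\end{itemize}

These data determine $\bt$. Indeed, suppose that $\bt$ and $\bt'$ have the same record, and let $R$ be the Taylor polynomial of degree $d$ of $\psi:=\phi_{\bt}-\phi_{\bt'}=\phi_{\bt-\bt'}$. By \eqref{tails}, $|R-\psi|\le4/T$ on $[0,2^{-K}]$. By (i) and \eqref{tails}, $|\psi|\le6/T$ on $[0,2^{-BK}]$. By (ii), $\|\psi(z_I)\|\le1/10$ for every cell $I$, exceptional or not. Thus $R$ satisfies the hypotheses of Lemma~\ref{markov}, and so $|\psi|\le1$ on $[0,2^{-K}]$. Lemma~\ref{indep} gives $|t_j-t_j'|\le T^{2\delta}$ for every $j$, whence $\bt=\bt'$.

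Counting the possible records, we get
\[
\frac12|\mathcal S|^r\le(3T^3)^{d_0+1}\sum_{k\le\beta M}\binom Mk10^k\le(3T^3)^{d_0+1}\Big(\frac{10e}{\beta}\Big)^{\beta M}.
\]
We take logarithms and use \eqref{M}, together with $r\ge\delta L/(2K)$ and $|\mathcal S|\ge T^{\eps/2}$. After division by $L^2/K$, the result is
\[
\eps^2\ll\frac1B+B\beta\log\frac{10e}{\beta}.
\]
This is false if $B$ is large in terms of $\eps$ and $K$ is then taken large enough, because $\beta\to0$ as $K\to\infty$. It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{indep}]
Put $t_0:=-(t_1+\dots+t_r)$, so that $\phi_{\bt}'(z)=\sum_{j=0}^rt_j/(z+x_j)$. Then
\[
P(z):=\phi_{\bt}'(z)\prod_{j=0}^r(z+x_j)
\]
is a polynomial of degree at most $r$, and $P(-x_j)=t_j\prod_{i\ne j}(x_i-x_j)$.

Let $h:=2^{-K}/(2r+2)$. For $0\le i\le r$, the mean value theorem gives a point $w_i$ in $[2ih,(2i+1)h]$ with $|\phi_{\bt}'(w_i)|\le2/h$. Thus $|P(w_i)|\le2\cdot3^{r+1}/h$, and $|w_i-w_k|\ge|i-k|h$. Lagrange interpolation at these points shows that
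\[
|P(-x_j)|\le\frac{2\cdot3^{r+1}}{h}\sum_{i=0}^r\frac{3^r}{i!\,(r-i)!\,h^r}=\frac{6\cdot18^r}{r!\,h^{r+1}}\le(c_22^K)^{r+1}
\]
with $c_2$ absolute. On the other hand, if exactly $k$ of the $x_i$ are smaller than $x_j$, then
\[
\prod_{i\ne j}|x_i-x_j|\ge\frac{k!\,(r-k)!}{(16r)^r}\ge\frac{r!}{(32r)^r}\ge(32e)^{-r}.
\]
Hence $|t_j|\le4^{K(r+1)}$ when $K$ is large. This is at most $4^{\delta L+K}\le T^{2\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nodes}]
We have $Q\le4\sqrt L$ and $Y\ge N/(4Q)\ge AL/16$, while $D\ll L^2$. We may therefore choose $A$ so large that
\begin{equation}\label{Y}
2^{-BK}Y\ge Q\qquad\text{and}\qquad 2^{-BK}Y^2\ge3D\sqrt K.
\end{equation}
This is the only place where the length $N$ is used.

For positive $t$ in $\mathcal S$, let $e_t(n)$ be a number in $[-1/2,1/2]$ congruent to $t\log n-\theta_t$ modulo $1$, and set $e_{-t}(n):=-e_t(n)$. Then $e_t(n)$ has mean zero over $\mathcal S$. Its mean square $\eta(n)$ satisfies $\sum_{n\le N}\eta(n)\le CN/L$ by \eqref{hyp}.

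Fix $y=2^{-k}$ with $K<k\le BK$, and let $\mathcal F$ be the set of pairs of integers $(a,b)$ with $1\le b\le Y$ and $1\le a\le3yb$. For such a pair, the integers $n_j:=av_j+bu_j$ lie in $[1,3QY]\subset[1,N]$, and
\[
\phi_{\bt}(a/b)=\sum_{j=1}^rt_j(\log n_j-\log n_0)\equiv\sum_{j=1}^r\big(e_{t_j}(n_j)-e_{t_j}(n_0)\big)\pmod1.
\]
The terms on the right are independent and have mean zero. Therefore
\[
\E\|\phi_{\bt}(a/b)\|^2\le2\sum_{j=1}^r\big(\eta(n_j)+\eta(n_0)\big).
\]
Given $j$ and $n$, the equation $av_j+bu_j=n$ determines $a$ modulo $u_j$, and $u_j>Q/2$. By \eqref{Y}, it has at most $6yY/Q+1\le7yY/Q$ solutions in $\mathcal F$. Since $N\le4QY$ and $r\le L/K$, we obtain
\begin{equation}\label{second}
\sum_{(a,b)\in\mathcal F}\E\|\phi_{\bt}(a/b)\|^2\le4r\cdot\frac{7yY}{Q}\cdot\frac{CN}{L}\ll\frac{CyY^2}{K}.
\end{equation}

To each $\xi$ in $[y,2y]$ we attach a pair $(a,b)$ with $1\le b\le Y$ and $|\xi-a/b|\le1/(bY)$. Such pairs exist by Dirichlet's theorem, and we take the one with $b$, and then $a$, least. It belongs to $\mathcal F$ because $yY\ge Q>1$. Define
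\[
\omega(\xi):=\begin{cases}\Prob\big(\|\phi_{\bt}(a/b)\|>1/20\big),&b>Y/\sqrt K,\\ 1,&b\le Y/\sqrt K.\end{cases}
\]
A given pair is attached to a set of $\xi$ of measure at most $2/(bY)$. Chebyshev's inequality and \eqref{second} thus give
\[
\int_y^{2y}\omega(\xi)\,d\xi\le\sum_{b\le Y/\sqrt K}3yb\cdot\frac{2}{bY}+\frac{2\sqrt K}{Y^2}\sum_{(a,b)\in\mathcal F}400\,\E\|\phi_{\bt}(a/b)\|^2\ll\frac{Cy}{\sqrt K}.
\]

In the middle third of each cell $I\subset[y,2y]$, choose a point $\xi_I$ with $\omega(\xi_I)\le(3D/y)\int_I\omega$. If the pair attached to $\xi_I$ has $b>Y/\sqrt K$, then $|\xi_I-a/b|\le y/(3D)$ by \eqref{Y}. So $a/b$ lies in $I$, and we put $z_I:=a/b$. Otherwise we put $z_I:=\xi_I$. In both cases $\Prob(\|\phi_{\bt}(z_I)\|>1/20)\le\omega(\xi_I)$. The cells in $[y,2y]$ therefore contribute $O(CD/\sqrt K)$ to the sum in the lemma, and there are $M/D$ values of $y$.
\end{proof}

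\begin{proof}[Proof of Lemma~\ref{markov}]
Suppose that the conclusion fails, and let $z$ be the least positive number with $|R(z)|=1/2$. Then $2^{-BK}<z\le2^{-K}$. Markov's inequality for polynomials gives
\[
\max_{[0,z]}|R'|\le\frac{2d^2}{z}\max_{[0,z]}|R|=\frac{d^2}{z}.
\]
Take a cell containing $z$. If it is the leftmost cell, put $w:=2^{-BK}$. Otherwise let $w$ be the point $z_I$ of the preceding cell. Then $\|R(w)\|\le1/8$ and $0\le z-w\le2z/D$. Hence $|R(z)-R(w)|\le2d^2/D=1/4$, so that $1/4\le|R(w)|\le1/2$. This contradicts $\|R(w)\|\le1/8$.
\end{proof}

We end the section with the version for primes that will be used for Theorem~\ref{friable}.

\begin{corollary}\label{primes}
For every $0<\eps<1$ there is a constant $A$ with the following property. Let $T$ be large and $y\ge A(\log T)^{3/2}$, and for each prime $p\le y$ let $J_p$ be an arc in $\mathbb R/\mathbb Z$ of length at most $2y^{-1/2}$. Then the set of $t$ in $[0,T]$ with $t\log p\in J_p$ for all $p\le y$ has measure at most $2T^{\eps}$.
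\end{corollary}

\begin{proof}
The measure is at most twice the cardinality of a maximal well-spaced subset. Let $t_0$ be the least element of this subset and $t$ any element. An integer $n\le y$ has at most $\log y/\log2$ prime factors, counted with multiplicity. Hence
\[
\|(t-t_0)\log n\|^2\le\frac{9(\log y)^2}{y}\le\frac1{\log T}.
\]
We now apply Theorem~\ref{dioph}, with $C=1$ and $N=\lfloor y\rfloor$, to the differences $t-t_0$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{friable}}\label{sec3}

We continue to write $L=\log T$. The coefficients in Theorem~\ref{main} are removed by comparing two points at which the polynomial is large.

\begin{proof}[Proof of Theorem~\ref{main}]
For each of the given points $t$, let $\vartheta_t$ be the argument of the sum in \eqref{large}, and put $b_n(t):=e^{-i\vartheta_t}a_nn^{-it}$. Since $|b_n(t)|\le1$, we have
\[
\sum_{n\le N}|1-b_n(t)|^2\le2N-2\operatorname{Re}\sum_{n\le N}b_n(t)\le\frac{2CN}{L}.
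\]
Let $t_0$ be the least of the points. Then $b_n(t)=\gamma_nb_n(t_0)$, where $\gamma_n:=e^{i(\vartheta_{t_0}-\vartheta_t)}n^{-i(t-t_0)}$, and so
\[
|1-\gamma_n|\le|1-b_n(t)|+|1-b_n(t_0)|.
\]
It follows that $\sum_{n\le N}|1-\gamma_n|^2\le8CN/L$. Because $|1-e^{2\pi ix}|\ge4\|x\|$, the number $(t-t_0)/(2\pi)$ satisfies \eqref{hyp}. These numbers form at most seven well-spaced subsets of $[0,T]$. We apply Theorem~\ref{dioph} to each of them, with $\eps/2$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zeta}]
Let $A$ be the constant of Theorem~\ref{main} for $C=1$ and $\eps/2$, and put $N:=\lceil AL^{3/2}\rceil$. Keeping only the terms with $m=1$ and $n\le N$, we see that
\[
\zeta(\sigma)^2-|\zeta(\sigma+it)|^2=\sum_{m,n\ge1}\frac{1-\cos(t\log(m/n))}{(mn)^{\sigma}}\ge N^{-\sigma}\Big(N-\operatorname{Re}\sum_{n\le N}n^{-it}\Big).
\]
For $t$ in the set under consideration, the left-hand side is at most $2c\,\zeta(\sigma)L^{(1-3\sigma)/2}$. This is at most $N^{1-\sigma}/L$ if $c$ is small enough. Hence \eqref{large} holds with $a_n=1$ and $C=1$, and the set has measure at most $2T^{\eps/2}\le T^{\eps}$.
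\end{proof}

For Theorem~\ref{friable} we need the saddle point formula of Hildebrand and Tenenbaum \cite[Theorem~1]{HT}. Let $\zeta(s,y):=\prod_{p\le y}(1-p^{-s})^{-1}$, and define $\alpha>0$ and $\sigma_2$ by
\[
\sum_{p\le y}\frac{\log p}{p^{\alpha}-1}=\log x,\qquad\sigma_2:=\sum_{p\le y}\frac{p^{\alpha}(\log p)^2}{(p^{\alpha}-1)^2}.
\]
Then, uniformly for $x\ge y\ge2$,
\begin{equation}\label{HT}
\Psi(x,y)=\frac{x^{\alpha}\zeta(\alpha,y)}{\alpha\sqrt{2\pi\sigma_2}}\left(1+O\Big(\frac{\log y}{\log x}+\frac{\log y}{y}\Big)\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{friable}]
The inequalities $u\le e^u-1$ and $u^2e^u\le(e^u-1)^2$ give $\alpha\le\pi(y)/\log x$ and $\alpha^2\sigma_2\le\pi(y)$. Using $\pi(y)\le2y/\log y$, $\log x\ge y^4$, and \eqref{HT}, we find that
\begin{equation}\label{alpha}
\alpha\log y\le2y^{-3}\qquad\text{and}\qquad x^{\alpha}\zeta(\alpha,y)\ll\sqrt y\,\Psi(x,y).
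\end{equation}

The Fej\'er kernel $F(u):=\int_{-1}^1(1-|v|)e^{2\pi iuv}\,dv$ is nonnegative, and $F(u)\gg1$ for $|u|\le1/2$. Summing over the integers $n$ with no prime factor greater than $y$, we get
\begin{equation}\label{fejer}
\Psi(x+x/T,y)-\Psi(x,y)\ll\sum_n\Big(\frac xn\Big)^{\alpha}F\Big(\frac T2\log\frac xn\Big)\ll\frac{x^{\alpha}\zeta(\alpha,y)}{T}\int_0^Tg(t)\,dt,
\end{equation}
where
\[
g(t):=\frac{|\zeta(\alpha+2\pi it,y)|}{\zeta(\alpha,y)}=\prod_{p\le y}\left(1+\frac{4p^{-\alpha}\sin^2(\pi t\log p)}{(1-p^{-\alpha})^2}\right)^{-1/2}.
\]
Each factor in this product is at most $1$. By \eqref{alpha} we have $p^{-\alpha}\ge1/2$ and $1-p^{-\alpha}\le2y^{-3}$, so each factor is also at most $y^{-3}/\|t\log p\|$. Consequently,
\[
g(t)\le y^{-5|E(t)|/2},\qquad\text{where}\quad E(t):=\{p\le y:\ \|t\log p\|>y^{-1/2}\}.
\]

Divide $\mathbb R/\mathbb Z$ into at most $2\sqrt y$ arcs of length at most $y^{-1/2}$. We classify the points $t$ according to the set $E(t)$ and the arcs that contain $t\log p$ for $p$ in $E(t)$. There are at most $(2y^{3/2})^k$ classes with $|E(t)|=k$. By Corollary~\ref{primes}, each of them has measure at most $2T^{\eps}$. Therefore
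\[
\int_0^Tg(t)\,dt\le2T^{\eps}\sum_{k\ge0}(2y^{3/2})^ky^{-5k/2}\ll T^{\eps}.
\]
Inserting this bound and \eqref{alpha} into \eqref{fejer} completes the proof.
\end{proof}

The two restrictions in Theorem~\ref{main} have the same source. The functions $\phi_{\bt}$ behave like polynomials of degree of order $L$, so the count needs about $L$ translations and about $L^2$ sampling points. Fractions of heights $L^{1/2}$ and $L$ provide these, which explains the exponent $3/2$. The errors from the $L$ translations must have a small sum, which explains the tolerance $C/L$. To remove positivity from the proof of \eqref{bs} by counting near coincidences, one would need an estimate of the same strength for $N=L^{1+o(1)}$ and for a much weaker bias. Our argument gives neither.

\begin{thebibliography}{99}

\bibitem{RH} \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, preprint, arXiv:2612.09198.

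\bibitem{BDHHS} A. Bondarenko, P. Darbar, M. V. Hagen, W. Heap, and K. Seip, \emph{A dichotomy for extreme values of zeta and Dirichlet $L$-functions}, Bull. Lond. Math. Soc. \textbf{55} (2023), 2963--2975.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

\bibitem{BEK} P. Borwein, T. Erd\'elyi, and G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. \textbf{79} (1999), 22--46.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. \textbf{119} (2019), 104--134.

\bibitem{FGH} D. W. Farmer, S. M. Gonek, and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. \textbf{609} (2007), 215--236.

\bibitem{G} C. S. G\"unt\"urk, \emph{One-bit sigma-delta quantization with exponential accuracy}, Comm. Pure Appl. Math. \textbf{56} (2003), 1608--1630.

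\bibitem{HaT} G. Hal\'asz and P. Tur\'an, \emph{On the distribution of roots of Riemann zeta and allied functions, I}, J. Number Theory \textbf{1} (1969), 121--137.

\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. \textbf{296} (1986), 265--290.

\bibitem{Li} Yu. V. Linnik, \emph{A remark on the least quadratic non-residue}, C. R. (Doklady) Acad. Sci. URSS \textbf{36} (1942), 119--120.

\bibitem{M} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conf. Ser. in Math. \textbf{84}, Amer. Math. Soc., 1994.

\bibitem{PSS} Y. Peres, W. Schlag, and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, in: Fractal Geometry and Stochastics II, Progr. Probab. \textbf{46}, Birkh\"auser, 2000, 39--65.

\bibitem{W} M. Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Grundlehren Math. Wiss. \textbf{326}, Springer, 2000.

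\end{thebibliography}

\end{document}
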